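\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\ds}{{\rm ds}}
\newcommand{\sech}{{\rm sech}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\begin{document}
\title{Oblique Exact Solutions and Tilted Pulses of the Two-Dimensional Discrete Nonlinear Schr\"odinger Equation with Saturable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known exact line solutions of the saturable Schr\"odinger lattice run along an axis or a diagonal. We obtain closed-form elliptic solutions in the oblique direction $n+2m$, and a closed-form array of rings that is not a line solution. We then prove that, at any amplitude and in explicit ranges of the coupling, the exact axial pulse can be tilted. For a set of slopes of density one at zero there is a line soliton with an analytic profile and an arbitrary position. Its power and energy per row are both independent of the position, so its Peierls-Nabarro barrier vanishes at fixed power.
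\end{abstract}
\maketitle

\section{\bf Introduction.}

Light in an optically induced photorefractive lattice \cite{fleischer} is commonly modeled by the discrete nonlinear Schr\"odinger equation (DNLSE) with a saturable nonlinearity. Solitons in this model can be unusually mobile \cite{magnus}. Khare, Rasmussen, Samuelsen and Saxena found exact $\dn$, $\cn$ and $\sech$ solutions containing a free translation parameter, first in one dimension \cite{krss1} and then in two \cite{krss}. Further elliptic solutions of the chain were given in Refs.~\cite{conte,ks}. The two-dimensional solutions with a free translation parameter depend only on $n$, on $m$, or on $n\pm m$.

Much less is known about other directions. The rigorous analysis of discrete line solitons in Ref.~\cite{py} concerns an axis. Exponential asymptotics gives two pinned families of weak line solitons for each rational slope in a periodic potential \cite{nixon}. It also predicts that fronts in bistable lattices are unpinned at irrational slopes \cite{dean}. Both are formal results near a continuum limit.

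Here we show that the free translation parameter is not confined to the axes and diagonals. We give new periodic solutions in closed form (Theorems 1 and 3). We also prove that the exact axial pulse, however narrow, is the limit of freely translatable pulses whose slopes fill a set of positive measure (Theorem 2). That result covers the isotropic lattice for $2<\nu/\zeta\le16$.

Theorem 2 is analogous to Lazutkin's theorem on caustics near the boundary of a billiard \cite{lazutkin}. Its proof uses several established ideas: Newton's method with an approximate inverse \cite{zehnder}, the use of the translation mode to solve the linearized equation \cite{moser,llave}, and the exclusion of resonances with a normal frequency \cite{eliasson}. The link between an analytic profile and free sliding is due to Aubry \cite{aubry}.

\section{\bf The lattice equation and its known solutions.}

The equation is
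\be\label{field}
i\dot\phi_{n,m}+\zeta(\phi_{n+1,m}+\phi_{n-1,m})+\xi(\phi_{n,m+1}+\phi_{n,m-1})
+\frac{\nu|\phi_{n,m}|^2\phi_{n,m}}{1+|\phi_{n,m}|^2}=0 .
\ee
It conserves the power $P=\sum|\phi_{n,m}|^2$ and the Hamiltonian
\be\label{ham}
H=\sum_{n,m}\Big[-2\,{\rm Re}\,\bar\phi_{n,m}(\zeta\phi_{n+1,m}+\xi\phi_{n,m+1})-\nu|\phi_{n,m}|^2+\nu\ln(1+|\phi_{n,m}|^2)\Big].
\ee
For $\phi_{n,m}=u_{n,m}e^{-i(\omega t+\delta)}$ with $u$ real, it becomes
\be\label{stat}
\zeta(u_{n+1,m}+u_{n-1,m})+\xi(u_{n,m+1}+u_{n,m-1})+(\omega+\nu)u_{n,m}=g(u_{n,m}),\qquad g(u)=\frac{\nu u}{1+u^2}.
\ee
Staggering $u$ in $n$ or in $m$ reverses the sign of $\zeta$ or of $\xi$.

We use two results of Refs.~\cite{krss1,krss}. The equation
\be\label{chain}
\zeta[Q(x+1)+Q(x-1)]=g(Q(x))
\ee
holds for all real $x$ in each of the cases
\begin{align}
Q(x)&=\sinh\beta\,\sech(\beta x),&\nu/\zeta&=2\cosh\beta,\label{pulse}\\
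Q(x)&=k\,\frac{\sn\beta}{\dn\beta}\,\cn(\beta x),&\nu/\zeta&=2\,\cn\beta/\dn^2\beta .\label{cnwave}
\end{align}
Here $k$ is the elliptic modulus, and $K$, $K'$ will denote the complete elliptic integrals \cite{stegun}. The axial solutions are $u_{n,m}=Q(n+\delta_1)$ with $\omega=-\nu-2\xi$.

\section{\bf Exact solutions in an oblique direction.}

Let $(f,\sigma)$ be either of the pairs $(\dn,\cs)$ and $(k\,\cn,\ds)$, and put $G(x)=\sigma(x)+\sigma(x+\beta)$.

\medskip\noindent{\bf Theorem 1.} {\it For every $0<k<1$ there is a $\beta\in(2K/3,K)$ with
\be\label{cond}
\sigma(\beta)+2\sigma(2\beta)+\sigma(3\beta)=0 .
\ee
For any such $\beta$, any $\nu\ne0$ and any real $\delta_1$,
\be\label{oblique}
u_{n,m}=A[f(x)+f(x+\beta)],\qquad x=\beta(n+2m+\delta_1),\qquad A=1/|G(\beta)|,
\ee
solves Eq.~(\ref{stat}) when
\be\label{coupl}
\xi=-\frac{\nu}{2A^2G'(2\beta)},\qquad \zeta+\xi=-\frac{\nu}{2A^2G'(\beta)},\qquad\omega=-\nu-\zeta .
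\ee
The couplings $\zeta$ and $\xi$ are finite and nonzero.}

\medskip\noindent{\it Proof.} The function $\sigma$ is odd, with simple poles on $2K\mathbb Z+2iK'\mathbb Z$ and residue 1 at the origin. It changes sign under $x\to x+2iK'$. Under $x\to x+2K$, $\cs$ is unchanged and $\ds$ changes sign. Also $f(x+iK')=-i\sigma(x)$.

As $\beta$ goes from $2K/3$ to $K$, the left side of Eq.~(\ref{cond}) goes continuously from $+\infty$ to $-\infty$ for $\cs$, and from $-\infty$ to $+\infty$ for $\ds$. So a root exists. We have $G(\beta)\neq0$: for $\ds$ both terms are positive, and for $\cs$ a zero would require $3\beta\in2K\mathbb Z$.

Equation (\ref{cond}) says that $G(2\beta)=-G(\beta)$. Since $G(-\beta-x)=-G(x)$, the function $1-A^2G^2$ vanishes at
\be\label{zeros}
x=\beta,\quad 2\beta,\quad -2\beta,\quad -3\beta .
\ee
These points are distinct modulo $2K$ unless $\beta=4K/5$. That value is impossible, because it gives $\sigma(3\beta)=-\sigma(2\beta)$ and so $G(2\beta)=0$. Now $1-A^2G^2$ has periods $2K$ and $2iK'$, and two double poles per cell. Hence (\ref{zeros}) are all its zeros and they are simple. In particular $G'(\beta)$ and $G'(2\beta)$ are nonzero.

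Insert (\ref{oblique}) into Eq.~(\ref{stat}) with $\omega+\nu=-\zeta$, and replace $x$ by $x+iK'$. The identity to be proved becomes
\be
(\zeta+\xi)[\sigma(x-\beta)+\sigma(x+2\beta)]+\xi[\sigma(x-2\beta)+\sigma(x+3\beta)]=\frac{\nu G(x)}{1-A^2G(x)^2}.
\ee
Both sides transform like $\sigma$ under the periods, and both have only simple poles, at the points (\ref{zeros}). The residue of the right side at such a point $x_0$ is $-\nu/[2A^2G'(x_0)]$. By Eq.~(\ref{coupl}) and $G'(-\beta-x)=G'(x)$, the residues of the two sides agree. Their difference is therefore constant. It changes sign under $x\to x+2iK'$, so it is zero.

Finally, $\zeta=0$ would require $\sigma'(\beta)=\sigma'(3\beta)$. For $\ds$ these numbers have opposite signs. For $\cs$ they differ because $|\cs'|=\dn/\sn^2$ decreases strictly on $(0,K)$ and $0<3\beta-2K<\beta$. $\square$

\medskip
As a check, let $k\to0$ in the $\dn$ case. Then $\cos^2\beta=1/8$, $A^2=7/4$ and $\zeta=\xi=\nu/24$. The solution becomes $u=\sqrt7$, which satisfies Eq.~(\ref{stat}) by inspection. As $k$ varies, the solutions occupy curves in the plane $(\xi/\zeta,\nu/\zeta)$.

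\section{\bf Tilted pulse solutions.}

In this section and the next two, $\zeta=1$, $\nu=2\cosh\beta>2$, $\omega=-\nu-2\xi$, and $Q$ is the pulse (\ref{pulse}). Linearizing Eq.~(\ref{chain}) gives the operator
\be
(\cH_\theta v)_n=-v_{n+1}-v_{n-1}+g'(Q(n+\theta))v_n
\ee
on $\ell^2(\mathbb Z)$, with essential spectrum $[\nu-2,\nu+2]$. The sequence $Q'(n+\theta)$ is a null vector with exactly one change of sign. By Sturm oscillation theory \cite{teschl}, zero is a simple eigenvalue and there is exactly one negative eigenvalue, $-\Lambda(\theta)$, which has a positive eigenvector.

Let $\Lambda_-$ and $\Lambda_+$ be the minimum and maximum of the periodic function $\Lambda$. Let $\Gamma\in(0,\nu-2]$ be the infimum over $\theta$ of the positive spectrum. We assume that one of the following holds:
\be\label{cases}
\text{(a)}\quad-\Gamma<4\xi<\Lambda_-,\ \ \xi\ne0;\qquad\qquad\text{(b)}\quad4\xi>\Lambda_+ .
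\ee
Since $g'\ge-\nu/8$, we have $\Lambda_+<2+\nu/8$. Thus (b) holds whenever $\xi\ge(16+\nu)/32$. In particular it holds for $\xi=1$ and $2<\nu\le16$.

Put $I(\theta)=\sum_nQ'(n+\theta)^2>0$, and define $\Phi$ and $U_0$ by
\be\label{Phi}
x=\int_0^{\Phi(x)}\!\sqrt I\,d\theta\Big/\!\int_0^1\!\sqrt I\,d\theta,\qquad U_0(x)=Q(\Phi(x)).
\ee
The map $\Phi$ is odd and analytic, and $\Phi(x+1)=\Phi(x)+1$. Hence $U_0$ also solves Eq.~(\ref{chain}). It parametrizes the same exact pulses in a different way.

\medskip\noindent{\bf Theorem 2.} {\it Assume (a) or (b), and fix $N\ge2$. There is a set $\mathcal D$ of irrational numbers whose complement in $(-\epsilon,\epsilon)$ has measure $O(\epsilon^N)$ as $\epsilon\to0$, with the following property. For each $\alpha\in\mathcal D$ there is an even, real-analytic, exponentially decaying function $U$ with $\sup|U-U_0|\le C\alpha^2$, such that
\be\label{tilt}
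u_{n,m}=U(n+\alpha m+\delta_1)
\ee
solves Eq.~(\ref{stat}) for every real $\delta_1$.}

\medskip
Each row of (\ref{tilt}) lies within $O(\alpha^2)$ of an exact pulse, and the position of that pulse drifts from row to row. No lattice translation leaves the solution invariant. We prove the theorem in case (b). For case (a), delete everything that involves $\psi$, $s$, $q$ or $b_\pm$.

\medskip\noindent{\it Formulation:}

Let $X_\rho$ be the space of functions holomorphic in $|{\rm Im}\,x|<\rho$ with finite norm
\[
\|y\|_\rho=\sup_x\Big(\sum_n|y(x+n)|^2\Big)^{1/2}.
\]
Let $P_\rho$ be the space of bounded holomorphic 1-periodic functions in that strip, with the supremum norm. We call $(y(x+n))_n$ the row of $y$ through $x$, and write $\langle y,z\rangle(x)=\sum_ny(x+n)z(x+n)$. A function is {\it real} if it is real on the real axis. It is {\it symmetric} if $\overline{y(-\bar x)}=y(x)$.

Define $Ty(x)=y(x+1)+y(x-1)$, $S_py(x)=e^{ip}y(x+\alpha)$, and
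\be
\Delta_p=S_p+S_p^{-1}-2,\quad D_p=\tfrac12(S_p-S_p^{-1}),\quad E_p=\tfrac12(S_p+S_p^{-1}),\quad L_p=-T+g'(U)-\xi\Delta_p .
\ee
On $S$, $\Delta$, $D$ and $E$ we omit the index $p=0$. For periodic $a$ there is the product rule
\be\label{prod}
L_p(ay)=aL_0y-2\xi(D_pa)(Dy)-\xi(\Delta_pa)(Ey).
\ee
We solve three equations simultaneously for $Z=(U,\chi,\psi,s)$:
\be\label{system}
F_1=-TU+g(U)-\xi\Delta U=0,\qquad F_2=L_0\chi-2\xi DU'=0,\qquad F_3=L_s\psi=0 .
\ee
Here $U$ and $\chi$ are real and even, $\psi$ is symmetric, and $s$ is a real number. The first equation is Eq.~(\ref{stat}) for the ansatz (\ref{tilt}). The other two supply the modes needed to invert its linearization. Note that $L_0U'=F_1'$.

The operator $\cH=-T+g'(U_0)$ acts on the row through $x$ as $\cH_{\Phi(x)}$. Its null vector is $U_0'$. By Eq.~(\ref{Phi}), $\langle U_0',U_0'\rangle$ is a constant $I_0>0$, so
\be\label{orth}
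\langle U_0',U_0''\rangle=0 .
\ee
In case (b), define $q(x)\in(0,\pi)$ by $2\xi(1-\cos q)=\Lambda(\Phi(x))$. Let $\bar q$ be its mean, and put $\vartheta(x)=\int_0^x(q-\bar q)\,dx$. The operator $\cH+2\xi(1-\cos q)$ has a positive even null vector $\Psi$, which we normalize by $\langle\Psi,\Psi\rangle\sin q=1$.

In both operators the eigenvalue zero is simple and isolated in each row. Analytic perturbation theory therefore shows that $q$ and $\Psi$ are holomorphic in a strip. It also shows that either operator can be inverted, in a possibly narrower strip, on functions orthogonal in every row to its null vector. The inverse given by the reduced resolvent preserves reality, parity and symmetry.

\medskip\noindent{\it Approximate solutions:}

\medskip\noindent{\bf Lemma 1.} {\it For every $J$ there are $U,\chi,\tilde\psi\in X_\rho$, for some $\rho>0$, and $s$, all holomorphic in $\alpha$ near zero and with the required symmetries for real $\alpha$, such that
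\[
U=U_0+O(\alpha^2),\qquad\chi=O(\alpha),\qquad\tilde\psi=\Psi+O(\alpha),\qquad s=\bar q+O(\alpha^2).
\]
With $\psi=e^{i\vartheta/\alpha}\tilde\psi$, the functions $F_1$, $F_2$ and $e^{-i\vartheta/\alpha}F_3$ are $O(\alpha^J)$.}

\medskip\noindent{\it Proof.} Each of the finitely many steps below may narrow the strip. By Eq.~(\ref{orth}) we can solve $\cH v_0=\xi U_0''$. Then $U=U_0+\alpha^2v_0$ gives $F_1=O(\alpha^4)$.

Suppose that $F_1=\alpha^dr+O(\alpha^{d+1})$ with $d\ge4$. Replace $U$ by $U(x+\alpha^{d-2}a(x))+\alpha^dv$, where $a$ is odd and periodic. The change of variable commutes with $U\mapsto-TU+g(U)$. The new coefficient of $\alpha^d$ is therefore
\be\label{homol}
r-\xi(a''U_0'+2a'U_0'')+\cH v .
\ee
A suitable $v$ cancels it provided that $\xi I_0a''=\langle U_0',r\rangle$. Since $r$ is even, the right side is odd and periodic, so an odd periodic solution $a$ exists. Induction on $d$ gives $U$.

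Next, $\chi=2\alpha v_0$ gives $F_2=O(\alpha^3)$. If $F_2=\alpha^dr+O(\alpha^{d+1})$ with $d\ge3$, add $\alpha^{d-2}aU'+\alpha^dv$ to $\chi$. By Eq.~(\ref{prod}) the new coefficient is again (\ref{homol}), and it is removed in the same way.

Finally, for $s=\bar q+O(\alpha^2)$ we have
\[
e^{-i\vartheta/\alpha}L_se^{i\vartheta/\alpha}=\cH+2\xi(1-\cos q)+\alpha\mathcal M+O(\alpha^2),\qquad
\mathcal M=-i\xi\Big(2\sin q\,\frac d{dx}+q'\cos q\Big).
\]
The normalization of $\Psi$ gives $\langle\Psi,\mathcal M(a\Psi)\rangle=-2i\xi a'$ for periodic $a$. Taking $a=1$ shows that the error of order $\alpha$ left by $\tilde\psi=\Psi$ can be removed by a term $\alpha v$.

If the error is $\alpha^dr+O(\alpha^{d+1})$ with $d\ge2$, add $\alpha^{d-1}a\Psi+\alpha^dv$ to $\tilde\psi$ and add $\alpha^ds_d$ to $s$. The solvability condition for $v$ is
\[
\langle\Psi,r\rangle-2i\xi a'+2\xi s_d=0 .
\]
The mean of $\langle\Psi,r\rangle$ is real because $r$ is symmetric. It fixes a real $s_d$, and integration gives a symmetric periodic $a$. $\square$

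\medskip\noindent{\it The linearized equation:}

Let $\epsilon$ be small, let $\alpha$ range over a set $\cK\subset[\epsilon,2\epsilon]$, and take $\epsilon/2\le\rho\le\epsilon$. In such a strip the functions $e^{\pm i\vartheta/\alpha}$ are bounded uniformly in $\epsilon$.

For a quantity depending on $\alpha\in\cK$, let $[\,\cdot\,]_\rho$ be the supremum of its norm plus its Lipschitz constant in $\alpha$. The norm of $Z$ is $\|U\|_\rho+\|U'\|_\rho+\|\chi\|_\rho+\|\psi\|_\rho+|s|$. Let $Z_0$ be the approximation of Lemma 1. Call $Z$ {\it admissible} if it has the required symmetries and $[Z-Z_0]_\rho\le\epsilon$. Put $e=[(F_1,F_2,F_3)]_\rho$.

Given $0<\eta<\epsilon/2$, we impose on $\cK$ the nonresonance condition
\be\label{nonres}
{\rm dist}\Big(j\alpha+\frac{j's}{2\pi},\,\mathbb Z\Big)\ge\frac{\eta^N}{j^2}\qquad(j,j'\in\mathbb Z,\ j\ne0,\ |j'|\le2).
\ee

The sign $\lesssim$ denotes an inequality up to a factor $C\eta^{-\tau}$, with the left side measured in a strip narrower by a small fixed fraction of $\eta$. The exponent $\tau$ depends only on $N$. The constant $C$ may also depend on $J$, $\nu$ and $\xi$, but not on $\epsilon$, $\eta$, $\rho$ or $\cK$. This notation absorbs the factor $\epsilon^{-2}$ that comes from differentiating $e^{\pm i\vartheta/\alpha}$ in $\alpha$. By Cauchy's estimate it also absorbs derivatives in $x$ and the dependence of $S$ on $\alpha$.

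\medskip\noindent{\bf Lemma 2.} {\it Let $\epsilon$ be small, let $Z$ be admissible, and assume (\ref{nonres}).

(i) For real even $r$ there is a real even $Y$ with $[Y]\lesssim[r]$ and $[L_0Y-r]\lesssim e[r]$.

(ii) For symmetric $r$ there are a symmetric $Y$ and a real $\dot s$ with $[Y]+[\dot s]\lesssim[r]$ and $[L_sY+\dot s(\partial_sL_s)\psi-r]\lesssim e[r]$.}

\medskip\noindent{\it Proof.} Let $p=0$ in (i) and $p=s$ in (ii). Write $\psi_+=\psi$ and $\psi_-(x)=\overline{\psi(\bar x)}$. For periodic $b$ define
\begin{align}
R_0b&=-\xi\big[b\,EU'+((1+E_p)b)\,D\chi+(D_pb)\,E\chi\big],\\
R_\pm b&=-\xi\big[e^{\pm is}b\,S\psi_\pm-(S_p^{-1}b)\,S^{-1}\psi_\pm\big].
\end{align}
For periodic $a$ we then have the exact identities
\begin{align}
L_p\big(aU'+(D_pa)\chi\big)&=R_0\Delta_pa+aF_1'+(D_pa)F_2,\label{id0}\\
L_p(a\psi_\pm)&=R_\pm(e^{\mp is}S_p-1)a+aL_{\pm s}\psi_\pm .\label{idpm}
\end{align}
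The first follows from Eq.~(\ref{prod}) and $2D_p^2=(1+E_p)\Delta_p$. The second follows by direct expansion. The function $L_{-s}\psi_-$ is the conjugate of $F_3$, so it has the same norm.

The main step is to show that the augmented operator
\be
\mathcal A(y,b_0,b_+,b_-)=L_py+R_0b_0+R_+(e^{-i\vartheta/\alpha}b_+)+R_-(e^{i\vartheta/\alpha}b_-),
\ee
from $X_\rho\times P_\rho^3$ to $X_\rho$, has a bounded right inverse.

By admissibility, $U-U_0$, $U'-U_0'$, $\chi$, $\psi_\pm-e^{\pm i\vartheta/\alpha}\Psi$ and $s-\bar q$ are all $O(\epsilon)$. Also $(S\vartheta-\vartheta)/\alpha=q-\bar q+O(\epsilon)$. Hence, in operator norm,
\[
\mathcal A=\sum_{|l|\le1}A_l(x)S_p^l+O(\epsilon),
\]
where the $A_l(x)$ act on single rows and do not depend on $\alpha$. The symbol $A(x,z)=\sum A_l(x)z^l$ maps $\ell^2\oplus\mathbb C^3$ to $\ell^2$ by
\be\label{symbol}
(v,b_0,b_+,b_-)\mapsto\big[\cH_{\Phi(x)}+\xi(2-z-z^{-1})\big]v-\xi b_0U_0'-\xi\sum_\pm b_\pm(e^{\pm iq}-z^{-1})\Psi .
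\ee

For real $x$ and $|z|=1$ this map is onto. Indeed, by (\ref{cases}) the self-adjoint operator in brackets is invertible except at $z=1$ and, in case (b), at $z=e^{\pm iq(x)}$. At $z=1$ its range is the orthogonal complement of $U_0'$, and the term $b_0$ supplies $U_0'$. At $z=e^{\pm iq}$ its range is the orthogonal complement of $\Psi$, and the term $b_\pm$ supplies $\Psi$ because $\sin q\ne0$.

Thus $B=A^*(AA^*)^{-1}$ is a right inverse of the symbol. It is real-analytic in $x$ and in $\arg z$. Under $x\to x+1$ it changes only by a relabeling of the sites of a row. By compactness, $B=\sum_{l\in\mathbb Z}B_l(x)z^l$ with $\|B_l\|+\|B_l'\|\le Ce^{-c|l|}$ in a fixed strip.

The operator $\mathcal B=\sum B_l(x)S_p^l$ is therefore bounded from $X_\rho$ to $X_\rho\times P_\rho^3$. Commuting $S_p^{\pm1}$ past $B_l$ produces an error $O(\epsilon e^{-c|l|})$. So $\mathcal{AB}=1+\mathcal T$ with $\|\mathcal T\|=O(\epsilon)$, in the strip of width $\rho$ and in every narrower one. We set
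\[
(y,b_0,b_+,b_-)=\mathcal B(1+\mathcal T)^{-1}r .
\]
All four components are $\lesssim[r]$. For the Lipschitz constants, use
\[
(1+\mathcal T_\alpha)^{-1}-(1+\mathcal T_{\alpha'})^{-1}=(1+\mathcal T_\alpha)^{-1}(\mathcal T_{\alpha'}-\mathcal T_\alpha)(1+\mathcal T_{\alpha'})^{-1},
\]
in which only the middle factor narrows the strip.

Now solve by Fourier series
\be\label{small}
\Delta_pa_0=b_0,\qquad(e^{\mp is}S_p-1)a_\pm=e^{\mp i\vartheta/\alpha}b_\pm .
\ee
The divisors are $2\cos(2\pi j\alpha+p)-2$ and $e^{i(2\pi j\alpha+p\mp s)}-1$. For $j\neq0$ they are bounded below by (\ref{nonres}), and their Lipschitz constants are $O(|j|)$. For $j=0$ all but one stay away from zero, because $0<\bar q<\pi$. The exception belongs to $a_0$ if $p=0$, and to $a_+$ if $p=s$. In that equation we first subtract the mean $\lambda$ of the right side. Exponential decay of the Fourier coefficients then gives $[a_0]+[a_\pm]\lesssim[r]$.

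Put $Y=y+a_0U'+(D_pa_0)\chi+a_+\psi_++a_-\psi_-$. By Eqs.~(\ref{id0}) and (\ref{idpm}),
\[
L_0Y+\lambda R_01=r+\text{error}\quad(p=0),\qquad\qquad L_sY+\lambda R_+1=r+\text{error}\quad(p=s),
\]
and both errors are $\lesssim e[r]$.

For $p=0$ the function $R_01=-\xi(EU'+2D\chi)$ is odd. Taking the real even part proves (i). For $p=s$ we have $R_+1=-i(\partial_sL_s)\psi$. The map $y(x)\mapsto\overline{y(-\bar x)}$ commutes with $L_s$ and with $\partial_sL_s$. Taking the symmetric part proves (ii), with $\dot s={\rm Re}(-i\lambda)$. $\square$

\medskip\noindent{\it Iteration:}

The Newton equations for the system (\ref{system}) are triangular:
\begin{align*}
L_0\dot U&=-F_1,\\
L_0\dot\chi&=-F_2+2\xi D\dot U'-g''(U)\dot U\chi,\\
L_s\dot\psi+\dot s(\partial_sL_s)\psi&=-F_3-g''(U)\dot U\psi .
\end{align*}
Their right sides have the symmetries required by Lemma 2, so we solve them approximately in turn. The Taylor remainder is $\lesssim[\dot Z]^2$. With $C$ and $\tau$ now fixed, we obtain
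\be\label{step}
[\dot Z]_{\rho-\eta}\le C\eta^{-\tau}e,\qquad[F(Z+\dot Z)]_{\rho-\eta}\le C\eta^{-\tau}e^2,
\ee
where $F=(F_1,F_2,F_3)$, provided that $C\eta^{-\tau}e\le\epsilon$.

Since $\tau$ does not depend on $J$, we may choose $J\ge\tau+5$. Start from $Z_0$, $\cK_0=[\epsilon,2\epsilon]$ and $\rho_0=\epsilon$. Lemma 1 gives $e_0=O(\epsilon^{J-2})$. At step $\ell$ put $\eta_\ell=2^{-\ell-2}\epsilon$ and $\rho_{\ell+1}=\rho_\ell-\eta_\ell$. Let $\cK_{\ell+1}$ be the subset of $\cK_\ell$ on which (\ref{nonres}) holds with $s=s^{(\ell)}$ and $\eta=\eta_\ell$. On that set put $Z_{\ell+1}=Z_\ell+\dot Z_\ell$.

By (\ref{step}), the numbers $\tilde e_\ell=2^\tau C\eta_\ell^{-\tau}e_\ell$ satisfy $\tilde e_{\ell+1}\le\tilde e_\ell^2$, and $\tilde e_0=O(\epsilon^3)$. The corrections therefore sum to $O(\epsilon^3)$, and every $Z_\ell$ is admissible. On $\bigcap\cK_\ell$ the iteration converges in the strip of width $\epsilon/2$. The limit solves (\ref{system}) and has $U=U_0+O(\alpha^2)$.

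It remains to measure the excluded slopes. Each $s^{(\ell)}$ has Lipschitz constant $O(\epsilon)$. So the map $\alpha\mapsto j\alpha+j's^{(\ell)}/2\pi$ multiplies distances in $\cK_\ell$ by a factor between $|j|/2$ and $2|j|$. Its image comes near $O(|j|)$ integers, and each of them removes a set of measure $O(\eta_\ell^N|j|^{-3})$. Summing over $j$, $j'$ and $\ell$ gives $O(\epsilon^N)$. We now take the union over dyadic $\epsilon$, and obtain negative slopes from $m\to-m$. The case $j'=0$ of (\ref{nonres}) shows that each remaining slope satisfies
\be\label{dioph}
{\rm dist}(j\alpha,\mathbb Z)\ge c_\alpha j^{-2},\qquad c_\alpha>0 .
\ee

The row of $U$ is a continuous $\ell^2$-valued function of $x\in[0,1]$, so $U\to0$ at infinity. The equation $F_1=0$ can be written as
\be\label{maxp}
(2-T)U-\xi\Delta U+(\nu-2)U=\frac{\nu U^3}{1+U^2},
\ee
which gives
\[
(\nu+2\xi)|U(x)|\le(2+2|\xi|)\max_{|y-x|\le1}|U(y)|+\nu|U(x)|^3 .
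\]
In both cases of (\ref{cases}), $\nu+2\xi>2+2|\xi|$. Hence $\sup_{|x|\ge R}|U|$ decays geometrically in $R$. This proves Theorem 2. $\square$

\section{\bf Stability of the tilted pulses.}

For $\xi>0$ the tilted pulses are linearly unstable on the infinite lattice. The mechanism is the usual transverse one \cite{py}.

First, $U$ is positive. A negative minimum $-c$ in Eq.~(\ref{maxp}) would require $\nu c^2\ge\nu-2$, whereas $c=O(\alpha^2)$. A zero of $U\ge0$ at $x$ would spread to the dense set $x+\mathbb Z+\alpha\mathbb Z$, forcing $U\equiv0$.

The real part $w$ of a small perturbation, in the rotating frame, obeys $\ddot w=-\mathcal L_-\mathcal L_+w$, where
\begin{align*}
(\mathcal L_-w)_{n,m}&=-w_{n+1,m}-w_{n-1,m}-\xi(w_{n,m+1}+w_{n,m-1}-2w_{n,m})+\frac{\nu w_{n,m}}{1+u_{n,m}^2},\\
\mathcal L_+&=\mathcal L_--\frac{2\nu u^2}{(1+u^2)^2}.
\end{align*}
We have $\mathcal L_-u=0$ and $u>0$. So on finitely supported $w$ the quadratic form of $\mathcal L_-$ is a sum over bonds of positive multiples of the squared differences of $w/u$. By Fatou's lemma, $\mathcal L_-\ge0$ on $\ell^2(\mathbb Z^2)$ and any null vector is a multiple of $u\notin\ell^2$. Hence $\mathcal L_-^{1/2}$ has dense range.

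Let $w$ equal $u$ on $M$ consecutive rows and vanish elsewhere. Then $(\mathcal L_-w,w)$ stays bounded as $M$ grows, while $((\mathcal L_--\mathcal L_+)w,w)$ grows like $M$. Thus $\mathcal L_+$ takes negative values. It follows that $\mathcal L_-^{1/2}\mathcal L_+\mathcal L_-^{1/2}$ has negative spectrum, and so does $\mathcal L_-\mathcal L_+$. We make no stability claim for $\xi<0$ or for the periodic solutions.

\section{\bf Peierls-Nabarro barrier for the tilted pulses.}

For the axial pulse, the power per row $\sum_nQ(n+\delta_1)^2$ varies with $\delta_1$ \cite{krss1,krss}. Moving along that family therefore changes the power. For the tilted pulses this difficulty disappears.

The contribution of row $m$ to $P$, or to the Hamiltonian (\ref{ham}), has the form $h(\alpha m+\delta_1)$, where $h$ is analytic and 1-periodic. Let $h_j$ be its Fourier coefficients. For any $M$ consecutive rows, summing a geometric series and using (\ref{dioph}) gives
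\be
\Big|\sum_mh(\alpha m+\delta_1)-Mh_0\Big|\le\sum_{j\ne0}\frac{|h_j|}{|\sin\pi j\alpha|}<\infty .
\ee
The bound is independent of $M$ and $\delta_1$.

So the mean power and the mean energy per row are both exactly independent of $\delta_1$. Even their totals over a segment vary by an amount that stays bounded as the segment grows. As $\delta_1$ goes from 0 to 1, the solutions (\ref{tilt}) form an analytic path of stationary states from the pulse to its lattice translate. The Peierls-Nabarro barrier per unit length is therefore zero at fixed power per unit length.

\section{\bf Short period solutions.}

The short period solutions of Ref.~\cite{krss} take only the values $0$ and $\pm a$. The isotropic lattice also has a doubly periodic solution with a continuously variable shape.

\medskip\noindent{\bf Theorem 3.} {\it Let $\zeta=\xi$ and $\nu/\zeta>\sqrt2$. Define $k'=\sqrt{1-k^2}\in(0,1)$ by $\nu/\zeta=2/\sqrt{k'(1+k')}$. For any real $\delta_1$ put
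\be
c_j=\frac{k}{\sqrt{k'(1+k')}}\,\cn\Big(\frac K2(j+\delta_1)\Big).
\ee
On the cell $1\le n,m\le3$ set
\be
(u_{n,m})=\begin{pmatrix}c_0&c_1&c_2\\c_7&0&c_3\\c_6&c_5&c_4\end{pmatrix}.
\ee
Set $u=0$ on the lines $n\in4\mathbb Z$ and $m\in4\mathbb Z$, and extend $u$ by odd reflection in these lines. Then $u$ solves Eq.~(\ref{stat}) with $\omega=-\nu$.}

\medskip\noindent{\it Proof.} At $\beta=K/2$ we have $\sn\beta=(1+k')^{-1/2}$, $\cn\beta=[k'/(1+k')]^{1/2}$ and $\dn\beta=\sqrt{k'}$. So $c_j$ is the solution (\ref{cnwave}) of Eq.~(\ref{chain}), and $c_{j+4}=-c_j$.

The neighbors of the ring site $j$ carry $c_{j-1}$, $c_{j+1}$ and two zeros, so Eq.~(\ref{stat}) holds there. At the center of a ring the neighbors sum to $c_1+c_3+c_5+c_7=0$. On the reflection lines the neighbors cancel by oddness. $\square$

\medskip
For noninteger $\delta_1$, the translations that preserve the zero set are exactly $4\mathbb Z^2$. The solution is therefore not a function of a single combination of $n$ and $m$. Varying $\delta_1$ rotates the pattern around every ring.

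\section{\bf Conclusions.}

Solutions of the saturable DNLSE with a free translation parameter exist well beyond the four directions of Ref.~\cite{krss}. We have given closed forms in the direction $n+2m$, and a closed-form ring array for the isotropic lattice. We have also proved that the exact axial pulse continues, at its own frequency and at any amplitude, to a set of irrational slopes of density one at zero. The resulting pulses have no Peierls-Nabarro barrier at fixed power.

The tilted pulses are given by a convergent iteration rather than in closed form, and their slopes are small. The proof does not cover the diagonal pulse, the range $4\xi\le-\Gamma$, or the interval $\Lambda_-\le4\xi\le\Lambda_+$. In that interval the transverse mode $\psi$ has turning points. These cases, and the motion of the tilted pulses in time, remain open.

\end{document}
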